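\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\Nor}{Nor}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\inte}{int}
\def\R{\mathbb{R}}
\def\cH{\mathcal{H}}
\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\title[Convex ancient $\sigma_k$-curvature flows]{The regions swept out by convex ancient $\sigma_k$-curvature flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for every $1\le k\le n$, the regions of $\R^{n+1}$ which are swept out by convex ancient solutions of the flow by the $k$-th elementary symmetric function of the principal curvatures. They are $\R^{n+1}$ and the cylinders over bounded convex domains of dimension at most $k$. For smooth solutions with positive speed, only $\R^{n+1}$ and the cylinders over $k$-dimensional domains can occur. This extends the theorems of X.-J.~Wang for mean curvature flow and of Wang--Zhu for Gauss curvature flow to all intermediate flows, among them the scalar curvature flow. As consequences, we describe the possible domains of convex translators and show that uniformly $(n-k)$-convex ancient solutions are entire.
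\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A basic invariant of a convex ancient solution of a contracting curvature flow is the region which it sweeps out. For mean curvature flow, X.-J.~Wang \cite{Wa11} proved that this region is either the whole space or a slab. His dichotomy underlies the classification theory for these solutions. The former alternative is equivalent to noncollapsing \cite{BLL}, while the latter is the setting for ancient pancakes \cite{BLT} and their relatives. Wang and Zhu \cite{WZ} recently settled the corresponding question for compact solutions of the Gauss curvature flow, where every cylinder over a bounded convex domain occurs.

These two flows are the extreme members of the family
\begin{equation}\label{eq:flow}
\partial_tX=-\sigma_k(\kappa_1,\dots,\kappa_n)\,\nu,\qquad 1\le k\le n,
\end{equation}
of flows of hypersurfaces in $\R^{n+1}$. Here $\kappa_1\le\dots\le\kappa_n$ are the principal curvatures, $\nu$ is the outward unit normal and $\sigma_k$ is the $k$-th elementary symmetric polynomial. When $k=2$, the speed is half the scalar curvature. Closed uniformly convex solutions of \eqref{eq:flow} are now known to contract to round points \cite{LWZZ}, but, as far as we know, the regions swept out by ancient solutions have not been determined for any $2\le k\le n-1$. The intermediate flows combine the difficulties of the extreme ones. As for $k=n$, flat sides can persist, so there is no strong maximum principle to exclude halfspaces or wedges. As for $k=1$, there are shrinking cylinders, so a solution may be very thin in some directions and very long in others.

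We shall answer the question for all $k$. The \emph{swept region} of a convex ancient solution $\{\partial K_t\}$ is $U\doteqdot\bigcup_t\inte K_t$, and the solution is \emph{entire} if $U=\R^{n+1}$.

\begin{theorem}\label{thm:smooth}
Let $\{\partial K_t\}$ be a smooth ancient solution of \eqref{eq:flow}. Suppose that it is either closed with positive principal curvatures, or a complete convex translator with $\sigma_k>0$. If it is not entire then, after a rotation,
\[
U=\Omega\times\R^{n+1-k}
\]
for some bounded convex domain $\Omega\subset\R^k$.
\end{theorem}

Theorem \ref{thm:smooth} follows from a result which allows for flat sides and noncompactness. By a \emph{convex ancient $\sigma_k$-flow} we mean a decreasing family $\{K_t\}_{t<T}$, $T\le\infty$, of closed convex sets with nonempty interior such that
\begin{enumerate}[(i)]
\item the spacetime track $\{(x,t):x\in K_t\}$ is convex;
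\item for all $a<b<T$ and $\varphi\in C_c(\R^{n+1})$,
\[
\int_{K_a\setminus K_b}\varphi\,dx=\int_a^b\!\!\int_{\partial K_t}\varphi\,\sigma_k\,d\cH^n\,dt,
\]
where $\sigma_k\,d\cH^n$ is understood as a curvature measure;
\item $\bigcap_tK_t$ has empty interior.
\end{enumerate}
Condition (iii) says that the flow is not stationary and has not been stopped prematurely. The translators in Theorem \ref{thm:smooth} clearly satisfy (i)--(iii). So do the closed solutions, once they are continued until they contract to a point \cite{GHL}. In that case, (i) is the differential Harnack inequality of Andrews \cite{An94}.

\begin{theorem}[Characterization of swept regions]\label{thm:regions}
A set $U\subset\R^{n+1}$ is the swept region of a convex ancient $\sigma_k$-flow if and only if either $U=\R^{n+1}$ or, after a rotation,
\[
U=\Omega\times\R^{n+1-m}
\]
for some $1\le m\le k$ and some bounded convex domain $\Omega\subset\R^m$. Each of these regions is swept out by a compact flow.
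\end{theorem}

The entire flows turn out to be uniformly noncollapsed at the parabolic scale.

\begin{theorem}[Paraboloid estimate]\label{thm:paraboloid}
There exists $\eta=\eta(n)>0$ with the following property. If $\{K_t\}_{t<T}$ is an entire convex ancient $\sigma_k$-flow and $p\in\R^{n+1}$, then
\[
B_{\eta|t|^{1/(k+1)}}(p)\subset K_t
\]
for all sufficiently negative $t$. If $T=0$ and $p\in\bigcap_tK_t$, then this holds for all $t<0$.
\end{theorem}

\begin{remark}
The flows constructed in Theorem \ref{thm:regions} are weak solutions. For $m<k$ this is unavoidable (see Proposition \ref{prop:flat}). We do not study their regularity when $m=k$.
\end{remark}

\subsection{Translators and pinching}
A graphical translator over $D\subset\R^n$ sweeps out $D\times\R$, so Theorem \ref{thm:smooth} contains the following.

\begin{corollary}\label{cor:translators}
If a complete convex graph over $D\subsetneq\R^n$ satisfies $\sigma_k=-\langle\nu,e_{n+1}\rangle>0$, then $D=\Omega\times\R^{n-k}$ after a rotation, where $\Omega\subset\R^k$ is bounded.
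\end{corollary}

Examples are given by the products of $\R^{n-k}$ with the translators for Gauss curvature flow in $\R^{k+1}$ constructed by Urbas \cite{Ur98}. They also show that the pinching hypothesis in the next statement cannot be weakened to uniform $(n-k+1)$-convexity.

\begin{corollary}\label{cor:pinched}
Let $2\le k\le n-1$. A smooth convex ancient $\sigma_k$-flow which satisfies $\kappa_1+\dots+\kappa_{n-k}\ge\beta H>0$ for some constant $\beta$ is entire, and hence satisfies the paraboloid estimate.
\end{corollary}

\subsection{Remarks on related work}
For $k=1$, the dichotomy and the paraboloid estimate are due to Wang \cite{Wa11}, and the analogue of Corollary \ref{cor:pinched} is due to Bourni, Langford and Lynch \cite{BLL}. Sheng and Zhu \cite{SZ} extended the dichotomy to speeds of degree one which are comparable to the mean curvature. Their hypotheses exclude $\sigma_k$ for $k\ge2$. For $k=n$, compact ancient solutions asymptotic to cylinders were constructed by Choi, Choi and Daskalopoulos \cite{CCD}. Wang and Zhu \cite{WZ} classified all compact ones, which is more than we attempt here.

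Several of our steps are adapted from these works. The dyadic iteration in Section \ref{sec:cylinder} goes back to \cite{Wa11} (see \cite[Appendix A]{BLL} for a geometric version), and its formulation in terms of volumes of sections is that of \cite{WZ}. We also take from \cite{WZ} the use of weighted flows as collapsed limits, the reduction to a conical swept region, and the use of Alexandrov reflection (cf.\ \cite{CG}) through a comparison of volumes (cf.\ \cite{BK}).

In \cite{WZ}, the reflection is started by means of Caffarelli's localization argument for the Monge--Amp\`ere equation, and the limit flows are compact. We have neither feature at our disposal. Our main new observation is that the volume which fails to reflect into the solution is dissipated by the curvature of the edge created by the mirror. Iterating this estimate shows that the volume vanishes to infinite order as the mirror approaches the boundary of the swept region. The estimate tolerates a small tilt of the mirror, which is what allows us to treat noncompact limits.

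\subsection{Outline}
Section \ref{sec:prelim} collects facts about curvature measures, and Section \ref{sec:weighted} introduces a class of weighted flows which is closed under collapsing limits. The central result is Proposition \ref{prop:interior}, which states that a point at which a weighted flow vanishes is interior to all earlier timeslices. It is proved by induction on dimension in Sections \ref{sec:cylinder}--\ref{sec:interior}. In Section \ref{sec:regions} we deduce the results stated above, apart from the existence statement, which is proved in Section \ref{sec:existence}.

\section{Preliminaries}\label{sec:prelim}

In this section $0\le q<d\le n+1$ and
\[
j\doteqdot d-1-q.
\]
The flow \eqref{eq:flow} corresponds to $d=n+1$, $q=n-k$ and $j=k$. We write $B_r$ for the closed ball of radius $r$ about the origin, and $\rec K$ for the recession cone of $K$. An \emph{$i$-disc} is a round ball in an $i$-dimensional affine subspace. Convergence of convex sets is in the local Hausdorff sense.

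Let $K\subset\R^d$ be closed and convex, and let $\Nor K$ be the set of pairs $(x,\nu)$ such that $x\in K$ and $\nu$ is an outward unit normal at $x$. The support measures $\Lambda_q(K,\cdot)$ are defined by the local Steiner formula
\begin{equation}\label{eq:steiner}
\big|\{x+t\nu:(x,\nu)\in\mathcal B\cap\Nor K,\ 0<t\le\tau\}\big|=\sum_{q=0}^{d-1}\omega_{d-q}\tau^{d-q}\Lambda_q(K,\mathcal B),
\end{equation}
where $\omega_i$ is the volume of the unit $i$-disc. In particular, the support measures of $K$ and $L$ agree on $\Nor K\cap\Nor L$. The curvature measure $\Phi_q(K,\cdot)$ is the projection of $\Lambda_q(K,\cdot)$ to $\R^d$. If $\partial K$ is smooth, then $d\Phi_q=|S^j|^{-1}\sigma_j\,d\cH^{d-1}$.

We shall use the following standard facts \cite[Chapter 4]{Sch}. These measures are nonnegative, locally determined, homogeneous of degree $q$ and weakly continuous in $K$. The measure $\Phi_q(K,\cdot)$ does not depend on the dimension of the ambient space, and $\Phi_q(K\times\R,\cdot)=\Phi_{q-1}(K,\cdot)\otimes dt$, where $\Phi_{-1}\doteqdot0$. For compact $K$, its total mass is the intrinsic volume $V_q(K)$, which is monotone under inclusion. Hence $\Phi_q(K,B)\le Cr^q$ for every ball $B$ of radius $r$.

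When $0\in K$, we define
\[
\rho(K)\doteqdot\sup\{r\ge0:K\cap B_r\text{ contains a $(q+1)$-disc of radius }r/2\}.
\]
By convexity, the defining property holds for every finite $r\le\rho(K)$. This is the scale at which $\Phi_q$ becomes visible from the origin.

\begin{lemma}\label{lem:scale}
Let $K\subset\R^d$ be closed and convex, with $0\in K$.
\begin{enumerate}
\item If $\dim K\ge q+1$ and $\Phi_q(K,\cdot)=0$, then $K$ contains a linear subspace of dimension $q+1$.
\item If $0<\rho\doteqdot\rho(K)<\infty$, then $\Phi_q(K,B_{R\rho})\ge\rho^q/R$, where $R=R(n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $K=\R^l\times K'$, where $K'$ contains no lines, and suppose that $l\le q$. By the Crofton formula, $\Phi_{q-l}(K',\cdot)$ is a multiple of the integral of $\Phi_0(K'\cap E,\cdot)$ over affine subspaces $E$ of codimension $q-l$. A set of these of positive measure meets $K'$. A nonempty closed convex set without lines has $\Phi_0\neq0$, since its normals cover an open subset of the sphere. So $\Phi_q(K,\cdot)\ne0$, which proves (1).

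If (2) fails, then there are sets $K_i\ni0$ with $\rho(K_i)=1$ and $\Phi_q(K_i,B_i)\to0$. By (1), a subsequential limit contains a $(q+1)$-dimensional subspace. Approximating the vertices of a large simplex in this subspace, we find that $\rho(K_i)>1$ for large $i$, a contradiction.
\end{proof}

A thin set has little curvature away from its rim.

\begin{lemma}\label{lem:thin}
Let $\pi$ be the orthogonal projection onto a subspace $V$ of codimension $m\le j$. Suppose that $\pi(K)\supset V\cap B_r$ and that $K\cap\{|\pi x|\le r\}$ lies within distance $W\le r$ of $V$. Then
\[
\Phi_q(K,\{|\pi x|\le r/2\})\le CWr^{q-1}.
\]
\end{lemma}
\begin{proof}
Let $(x,\nu)\in\Nor K$ with $|\pi x|\le r/2$. Comparing $x$ with a point of $K$ lying over $\pi x+\frac r2\frac{\pi\nu}{|\pi\nu|}$ gives $|\pi\nu|\le4W/r$. With $\tau=r^2/W$, the corresponding set in \eqref{eq:steiner} therefore has volume at most $Cr^{d-m}\tau^m$. Divide by $\tau^{d-q}$ and note that $d-q-m\ge1$.
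\end{proof}

\section{Weighted flows and their limits}\label{sec:weighted}

We now use backward time $s=-t$. A \emph{weighted flow of type $(d,q)$} consists of sets $\{P_s\}_{s>0}$ and a measure $\mu=w\,dx$ on $\R^d$ with the following properties.
\begin{itemize}
\item[--] The sets $P_s$ are closed and increasing, contain the origin and have nonempty interior, and $\{(x,s):x\in P_s\}$ is convex.
\item[--] On $U\doteqdot\bigcup_s\inte P_s$, the function $w^{1/(n+2-d)}$ is positive and concave. Elsewhere, $w=0$.
\item[--] For all $0<a<b$ and all Borel sets $A$,
\begin{equation}\label{eq:weak}
\mu(A\cap P_b\setminus P_a)=\int_a^b\Phi_q(P_s,A)\,ds.
\end{equation}
\item[--] There is $M\ge0$ such that $\mu(P_0\cap B_r)\le Mr^{q+1}$ for all $r$, where $P_0\doteqdot\bigcap_sP_s$.
\end{itemize}
The flow is \emph{vanishing} if $M=0$. Its \emph{rescaling by} $(r,\bar s)$ is given by the sets $r^{-1}P_{\bar ss}$ and the measure $A\mapsto\mu(rA)/(\bar sr^q)$. This is again a weighted flow, with constant $Mr/\bar s$.

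Convexity and $0\in P_0$ imply that
\begin{equation}\label{eq:doubling}
P_a\subset P_b\subset\tfrac baP_a\qquad\text{for }0<a\le b.
\end{equation}
So $\rho(s)\doteqdot\rho(P_s)$ satisfies $\rho(a)\le\rho(b)\le\frac ba\rho(a)$, and the tangent cone $\mathcal T$ of $P_s$ at the origin is independent of $s$. The concavity hypothesis implies that $w$ is bounded on bounded sets and that
\begin{equation}\label{eq:homothety}
\mu((1-\theta)x+\theta A)\ge\theta^{n+2}\mu(A)\qquad\text{for }x\in\overline U,\ A\subset\overline U,\ 0<\theta\le1.
\end{equation}
By \eqref{eq:weak},
\begin{equation}\label{eq:upper}
\mu(P_s\cap B_r)\le(Mr+Cs)r^q.
\end{equation}

\begin{lemma}\label{lem:mass}
For any weighted flow, $\mathcal T$ contains a $(q+1)$-dimensional subspace and $\rho(s)>0$. If the flow is vanishing, then $\rho(s)<\infty$. Whenever $\rho=\rho(s)$ is finite,
\begin{equation}\label{eq:lower}
\mu(P_s\cap B_\rho)\ge c(n)s\rho^q.
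\end{equation}
\end{lemma}
\begin{proof}
As $r\to0$, we have $r^{-1}P_s\to\mathcal T$ and $r^{-q}\mu(B_r)\to0$. So \eqref{eq:weak} and Fatou's lemma give $\Phi_q(\mathcal T,\cdot)=0$, and the first assertion follows from Lemma \ref{lem:scale}.

If $\rho(s)=\infty$ then, for large $r$, the set $P_s\cap B_r$ contains $cr^{q+1}$ disjoint sets of the form $\frac12(x+P_s\cap B_1)$ with $x\in P_s$. By \eqref{eq:homothety} and \eqref{eq:upper}, this is impossible when $M=0$.

Finally, integrating the second part of Lemma \ref{lem:scale} over $[s/2,s]$ gives $\mu(P_s\cap B_{R\rho})\ge cs\rho^q$. Now apply \eqref{eq:homothety} with $x=0$.
\end{proof}

\begin{proposition}[Compactness]\label{prop:compactness}
Let $(P^i_s,\mu^i)$ be weighted flows of type $(d,q)$ with $M_i\to0$. Suppose that, for some $c>0$, each $P^i_1\cap B_1$ contains a $(q+1)$-disc of radius $c$ and has $\mu^i$-measure at least $c$. After passing to a subsequence, there is a vanishing weighted flow $(P_s,\mu)$ of type $(d',q)$, in a subspace $V$ of dimension $d'\ge q+1$, such that $P^i_s\to P_s$ and $\mu^i|_{P^i_s}\rightharpoonup\mu|_{P_s}$ for every $s>0$.
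\end{proposition}
\begin{proof}
By \eqref{eq:weak}, \eqref{eq:doubling} and \eqref{eq:upper}, we may assume that $P_s^i\to P_s$ and $\mu^i|_{P^i_s}\rightharpoonup\mu_s$ for all $s$. The sets $P_s$ span a common subspace $V$, of dimension $d'\ge q+1$. By \eqref{eq:homothety} and the lower bound for the measure, the support of $\mu_s$ is all of $P_s$.

Recall the following results of Borell \cite{Bo74,Bo75}. A Radon measure whose support spans an affine space of dimension $d'<n+2$ satisfies the Brunn--Minkowski inequality with exponent $1/(n+2)$ if and only if its support is convex and it has a density whose power $1/(n+2-d')$ is concave there. Moreover, this inequality is preserved by weak limits and by projections. So $\mu_s$ has such a density $w_s$ on $P_s$.

By weak continuity, $\mu_b-\mu_a=\int_a^b\Phi_q(P_s,\cdot)\,ds$. Since $d'>q$, the measure $\Phi_q(P_s,\cdot)$ is carried by the relative boundary of $P_s$. Thus $w_a=w_b$ in the relative interior of $P_a$, and these functions define a weight for which \eqref{eq:weak} holds. The limit is vanishing because $\mu_s(B_r)\le Csr^q$.
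\end{proof}

We can now state the main technical result.

\begin{proposition}\label{prop:interior}
Every vanishing weighted flow satisfies $0\in\inte P_s$ for all $s>0$.
\end{proposition}

When $j=0$, and in particular when $d=1$, this follows from Lemma \ref{lem:mass}, since then $\mathcal T=\R^d$. The general case will be proved by induction on $d$.

\section{The cylinder estimate}\label{sec:cylinder}

In this section we consider weighted flows of type $(d,q)$ and \emph{assume that Proposition \ref{prop:interior} holds in dimensions less than $d$}.

For $1\le m\le j+1$, let $W_m(s)$ be the largest radius of a $(d+1-m)$-disc in $P_s\cap B_{\rho(s)}$, and set $\eps_m\doteqdot W_m/\rho$. Thus
\[
0<\eps_1\le\dots\le\eps_{j+1}\qquad\text{and}\qquad\eps_{j+1}\ge\tfrac12,
\]
and $\eps_m$ is small when there are at least $m$ thin directions. By \eqref{eq:doubling}, $W_m(a)\le W_m(b)\le\frac baW_m(a)$ for $a\le b$. In particular, $\eps_m$ is continuous.

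\begin{lemma}\label{lem:centred}
Given $\delta>0$, there exist $\eps>0$ and $c_0\in(0,\frac18)$ with the following property. If $1\le m\le j$ and
\[
M\rho(s)\le\eps s,\qquad\eps_m(s)\le\eps,\qquad\eps_{m+1}(s)\ge\delta,
\]
then there is a subspace $V$ of codimension $m$ such that $P_s\cap B_{\rho(s)}$ lies within distance $C(n)W_m(s)$ of $V$, and its projection onto $V$ contains $V\cap B_{4c_0\rho(s)}$.
\end{lemma}
\begin{proof}
Let $V$ be spanned by the $d-m$ longest axes of the John ellipsoid of $P_s\cap B_{\rho(s)}$. The first assertion is then clear. If the second fails, take a sequence of counterexamples with $\eps,c_0\to0$ and rescale each by $(\rho(s),s)$. By \eqref{eq:lower} and Proposition \ref{prop:compactness}, a subsequence converges to a vanishing flow. This flow has dimension exactly $d-m$, and spans the limit of the subspaces $V$. The projections converge to its timeslice $P_1$, intersected with $B_1$. By the inductive hypothesis this set has the origin in its relative interior, a contradiction.
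\end{proof}

\begin{lemma}\label{lem:iteration}
Given $\delta>0$, there exist $\eps>0$ and $C<\infty$ with the following property. Let $1\le m\le j$ and $0<s_0<s_1\le\infty$. Suppose that $\eps_m(s_0)\le\eps$, and that $M\rho(s)\le\eps s$ and $\eps_{m+1}(s)\ge\delta$ for $s\in[s_0,s_1)$. Then $\eps_m\le C\eps_m(s_0)$ on $[s_0,s_1)$.

If $s_1=\infty$, then $U=\Omega\times V$ for a subspace $V$ of codimension $m$ and a bounded domain $\Omega\subset V^\perp$. Moreover, there is $c>0$ such that the projection $\pi_V$ onto $V$ satisfies
\begin{equation}\label{eq:spread}
\pi_V(P_s)\supset V\cap B_{cs^{1/(j+1-m)}}\qquad\text{for large }s.
\end{equation}
\end{lemma}
\begin{proof}
Constants may depend on $n$ and $\delta$. We begin with a single step. Fix a time $s$ at which Lemma \ref{lem:centred} applies, let $V=V(s)$ be the subspace it provides, and write $\rho=\rho(s)$ and $\pi=\pi_V$. Let $s'\in[s,2s]$. By \eqref{eq:doubling}, $P_{s'}\cap B_\rho$ lies within $CW_m(s)$ of $V$. If $\eps_m(s)$ is small, it follows that the convex set $P_{s'}\cap\{|\pi x|\le4c_0\rho\}$ does not meet $\partial B_\rho$. So this set lies in $B_\rho$ and within $CW_m(s)$ of $V$.

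Let $f_{s'}$ be the density of the projection of $\mu|_{P_{s'}}$ to $V$. A power of $f_{s'}$ is concave and positive in the interior of $V\cap B_{4c_0\rho}$, so
\begin{equation}\label{eq:logLip}
|D\log f_{s'}|\le C/\rho\qquad\text{in }V\cap B_{2c_0\rho}.
\end{equation}
Together with \eqref{eq:homothety} and \eqref{eq:lower}, this gives
\begin{equation}\label{eq:f lower}
f_s\ge cs\rho^{q+m-d}\qquad\text{in }V\cap B_{2c_0\rho}.
\end{equation}
On the other hand, \eqref{eq:weak} and Lemma \ref{lem:thin} yield
\[
\int_{V\cap B_{2c_0\rho}}(f_{2s}-f_s)\le C\eps_m(s)s\rho^q.
\]
Restrict this integral to a ball of radius $\theta\rho$ about a point $y\in V\cap B_{c_0\rho}$, and apply \eqref{eq:logLip} and \eqref{eq:f lower}. We obtain $f_{2s}(y)\le(1+C\theta+C\eps_m(s)\theta^{m-d})f_s(y)$. Choosing $\theta=\eps_m(s)^\gamma$, where $\gamma\doteqdot1/(d+1)$, we arrive at
\begin{equation}\label{eq:step}
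f_{2s}\le\big(1+C\eps_m(s)^\gamma\big)f_s\qquad\text{in }V\cap B_{c_0\rho}.
\end{equation}

Now set $\rho_0\doteqdot\rho(s_0)$, $\beta\doteqdot\eps_m(s_0)$ and $Q_s\doteqdot P_s\cap B_{c_0\rho_0}$.

\begin{claim}\label{claim:induction}
There is a constant $C_1$ such that, if $\eps$ is sufficiently small, then
\begin{equation}\label{eq:induction}
\mu(Q_s)\le2\mu(Q_{s_0})\qquad\text{and}\qquad W_m(s)\le C_1\beta\rho_0
\end{equation}
at every time $s=2^ls_0<s_1$, $l\ge0$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim:induction}]
We argue by induction on $l$, the case $l=0$ being trivial. The constants $c$ and $C$ below do not depend on $C_1$, and $\beta$ is small depending on $C_1$.

Suppose that \eqref{eq:induction} holds at $s$. The part of $P_s$ lying over $V(s)\cap B_{c_0\rho_0/2}$ is then contained in $Q_s$, so $\mu(Q_s)\ge c\rho_0^{d-m}f_s(0)$. By \eqref{eq:logLip} and \eqref{eq:step},
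\begin{equation}\label{eq:Q step}
\mu(Q_{2s})\le\big(1+C\eps_m(s)^\gamma\big)\mu(Q_s).
\end{equation}
Since $\mu(Q_s)\le Cs_0\rho_0^q$ by \eqref{eq:upper}, the bound \eqref{eq:f lower} also gives
\begin{equation}\label{eq:growth}
\rho(s)\ge c\rho_0(s/s_0)^{1/(j+1-m)}.
\end{equation}
Hence $\eps_m(s)\le CC_1\beta(s_0/s)^{1/d}$. If \eqref{eq:induction} holds at all dyadic times up to $s$, we may therefore multiply the inequalities \eqref{eq:Q step} to obtain $\mu(Q_{2s})\le2\mu(Q_{s_0})$.

Next, recall that $Q_{s_0}$ lies within distance $W\doteqdot C\beta\rho_0$ of $V(s_0)$. Suppose that $x\in Q_{2s}$ has distance $h>0$ from $V(s_0)$. The sets $\theta x+(1-\theta)Q_{s_0}$, where $\theta$ ranges over the multiples of $3W/h$ in $[0,\frac12]$, are disjoint subsets of $Q_{2s}$. Each has measure at least $2^{-n-2}\mu(Q_{s_0})$, so $h\le C\beta\rho_0$. Consequently, every $(d+1-m)$-disc in $Q_{2s}$ has radius at most $C\beta\rho_0$.

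If $2s<s_1$, then Lemma \ref{lem:centred} applies at time $2s$, because $W_m(2s)\le2C_1\beta\rho_0$. Let $\Delta\subset P_{2s}\cap B_{\rho(2s)}$ be a $(d+1-m)$-disc of radius $W_m(2s)$, with centre $x$. Choose $x'\in P_{2s}\cap B_{\rho(2s)}$ such that $x'+c_0x\perp V(2s)$. The disc $(x'+c_0\Delta)/(1+c_0)$ lies within $CW_m(2s)$ of the origin, and hence in $Q_{2s}$. So $W_m(2s)\le C\beta\rho_0$, and we take $C_1\ge1$ to be at least this constant.
\end{proof}

The bound for $\eps_m$ follows from the claim. Suppose that $s_1=\infty$. Along the dyadic times, $W_m$ is bounded and $\rho\to\infty$. Let $V$ be a subsequential limit of the subspaces $V(s)$. By Lemma \ref{lem:centred}, each of $U$ and $V$ lies within a bounded distance of the other. So $U=\Omega\times V$ with $\Omega$ bounded. It follows that the discs $V(s)\cap B_{4c_0\rho(s)}$, which lie within a bounded distance of $P_s$, remain at bounded Hausdorff distance from $V\cap B_{4c_0\rho(s)}$. Now \eqref{eq:spread} follows from \eqref{eq:growth}.
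\end{proof}

\begin{proposition}[Cylinder estimate]\label{prop:cylinder}
For every $\eta>0$ there exists $\eps=\eps(n,\eta)>0$ with the following property. Suppose that $\eps_1(s_0)\le\eps$ and that $M\rho(s)\le\eps s$ for all $s\ge s_0$. Then $\eps_1(s)\le\eta$ for all $s\ge s_0$. Moreover, $U=\Omega\times V$, where $\Omega$ is a bounded domain of some dimension $1\le m\le j$, and \eqref{eq:spread} holds.
\end{proposition}
\begin{proof}
The statement is vacuous if $j=0$. Otherwise, we prove it with $\eps_l$ in place of $\eps_1$, by downward induction on $l\le j$. The case $l=j$ is Lemma \ref{lem:iteration} with $\delta=\frac12$. If $l<j$, let $\delta$ be the constant obtained for $l+1$. Lemma \ref{lem:iteration} applies until the first time at which $\eps_{l+1}\le\delta$. If there is such a time, then the statement for $l+1$ applies from then on, and $\eps_l\le\eps_{l+1}$.
\end{proof}

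\section{Reflection and the curvature of an edge}\label{sec:edge}

We next prove two estimates for a single convex set. Assume that $j\ge1$. Fix a unit vector $e$ and write $z\doteqdot\langle x,e\rangle$ and $\nu_e\doteqdot\langle\nu,e\rangle$. Given $\lambda\in\R$, let $x^*\doteqdot x+2(\lambda-z)e$ be the reflection of $x$ across $\{z=\lambda\}$. Cutting $K$ along this hyperplane creates an edge. We measure its upward facing curvature by
\[
E_\lambda(K)\doteqdot\Lambda_q\big(K\cap\{z\ge\lambda\},\{z=\lambda,\ \nu_e\ge0\}\big).
\]

\begin{lemma}\label{lem:reflection}
Let $K$ be a closed convex set on which $z$ has compact sublevel sets. If $\Phi_q(K,\{z=\lambda\})=0$, then
\[
\Phi_q(K,\{z<\lambda,\ x^*\notin K\})\ge\Phi_q(K,\{z>\lambda,\ x^*\in\inte K\})+E_\lambda(K).
\]
\end{lemma}
\begin{proof}
We may assume that $K^+\doteqdot K\cap\{z\ge\lambda\}$ is nonempty. Set
\[
L\doteqdot K^+\cup(K\cap K^*\cap\{z\le\lambda\}).
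\]
Both pieces are convex subsets of $K$ which contain $K\cap\{z=\lambda\}$, so $L$ is convex. The sets $K$ and $L$ agree in $\{z\ge\lambda\}$. Truncating them at height $\lambda+1$ and using the monotonicity of $V_q$, we obtain
\begin{equation}\label{eq:monotone}
\Phi_q(K,\{z<\lambda\})\ge\Phi_q(L,\{z\le\lambda\}).
\end{equation}
We estimate the right hand side from below using three disjoint sets.

On $\{z<\lambda\}\cap\partial K\cap K^*$, every normal of $K$ is a normal of $L$. This set therefore contributes at least $\Phi_q(K,\{z<\lambda,\ x^*\in K\})$.

On $\{z<\lambda\}\cap\inte K$, the set $L$ agrees with $K^*$. The contribution here is $\Phi_q(K,\{z>\lambda,\ x^*\in\inte K\})$.

Finally, let $(x,\nu)\in\Nor K^+$ with $z(x)=\lambda$ and $\nu_e\ge0$. If $y\in L\setminus K^+$, then $y^*\in K^+$, so $\langle y-x,\nu\rangle\le\langle y^*-x,\nu\rangle\le0$. Thus $(x,\nu)\in\Nor L$, and $\{z=\lambda\}$ contributes at least $E_\lambda(K)$. Inserting these bounds into \eqref{eq:monotone} proves the lemma.
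\end{proof}

When $\sigma_j$ is bounded, the edges control the upward facing curvature of $K$ itself.

\begin{lemma}\label{lem:edge}
Let $K\subset B_R$ be a compact convex set with nonempty interior which contains a point with $z\ge h>0$. Let $0<\ell\le h/8$, and suppose that $\Phi_q(K,\cdot)\le C_0\cH^{d-1}|_{\partial K}$ on $\{z<4\ell\}$. Then
\[
\int_{\{z\le3\ell\}}\nu_e^+\,d\Lambda_q(K,\cdot)\le\frac C\ell\int_{-\infty}^{4\ell}E_\lambda(K)\,d\lambda,
\]
where $C=C(n,R,h,C_0)$.
\end{lemma}
\begin{proof}
We use the representation of support measures on the normal bundle \cite{Za86}. At $\cH^{d-1}$-almost every point of $\Nor K$ there are orthonormal principal directions $b_l$ and generalized principal curvatures $\kappa_l=\tan\alpha_l\in[0,\infty]$. With $J_I\doteqdot\prod_{l\in I}\sin\alpha_l\prod_{l\notin I}\cos\alpha_l$, we have
\[
|S^j|\,d\Lambda_q=\sum_{|I|=j}J_I\,d\cH^{d-1}.
\]
Define
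\[
d\Theta_i\doteqdot\sum_l\langle e,b_l\rangle^2\sum_{|I|=i,\ l\notin I}J_I\,d\cH^{d-1}.
\]
The measures $\Theta_i$ depend weakly continuously on $K$. Indeed, they are obtained by integrating fixed smooth forms over the normal cycle; up to constants, they are components of the tensor measures $\phi^{0,0,1}$ of Hug and Schneider \cite{HS14}. If $\partial K$ is smooth, then $d\Theta_i=T_i(\nabla z,\nabla z)\,d\cH^{d-1}|_{\partial K}$, where $T_i$ is the $i$-th Newton tensor of the shape operator $A$.

We first show that
\begin{equation}\label{eq:Maclaurin}
\Theta_j\le C\Theta_{j-1}\qquad\text{on }\{z<4\ell\}.
\end{equation}
Almost every point of $\partial K$ has a unique normal, so the hypothesis lifts to $\Lambda_q\le C\Lambda_{d-1}$. That is, $\sum_{|I|=j}J_I\le CJ_\emptyset$ almost everywhere. Where $J_\emptyset=0$, the density of $\Theta_j$ therefore vanishes. Elsewhere, the $\kappa_l$ are finite and $\sigma_j(\kappa)\le C$. Writing $\kappa|l$ for the curvatures other than $\kappa_l$, Maclaurin's inequality then gives
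\[
\sigma_j(\kappa|l)\le C\sigma_j(\kappa|l)^{(j-1)/j}\le C\sigma_{j-1}(\kappa|l).
\]
This proves \eqref{eq:Maclaurin}.

On a smooth hypersurface, $T_{j-1}$ is divergence free, $\nabla^2z=-\nu_eA$, $\nabla\nu_e=A\nabla z$ and $AT_{j-1}=\sigma_jI-T_j$. Integrating the divergence of $\varphi(z)\psi(\nu_e)T_{j-1}\nabla z$ thus yields
\begin{equation}\label{eq:divergence}
|S^j|\int\varphi\big[(1-\nu_e^2)\psi'-j\nu_e\psi\big]\,d\Lambda_q=\int\varphi\psi'\,d\Theta_j-\int\varphi'\psi\,d\Theta_{j-1}
\end{equation}
for all $\varphi,\psi\in C^1$. By approximation, this holds for $K$. Since $K\subset B_R$ contains a point with $z\ge h$, we have $\nu_e\le1-c$ on $\Nor K\cap\{z\le4\ell\}$. Choose $\psi(t)=t_+^2(1-t^2)^{-j/2}$ for $t\le1-c$. The bracket in \eqref{eq:divergence} then equals $2\nu_e^+(1-\nu_e^2)^{1-j/2}$, and $0\le\psi,\psi'\le C\nu_e^+$. Choose $0\le\varphi\le1$ equal to one for $z\le3\ell$, supported in $\{z<4\ell\}$, and with $|\varphi'|\le2/\ell$. In view of \eqref{eq:Maclaurin}, we find that
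\[
\int_{\{z\le3\ell\}}\nu_e^+\,d\Lambda_q\le\frac C\ell\int_{\{z<4\ell\}}\nu_e^+\,d\Theta_{j-1}.
\]
It remains to prove that
\begin{equation}\label{eq:edge formula}
\int_{\{z<4\ell\}}\nu_e^+\,d\Theta_{j-1}\le|S^j|\int_{-\infty}^{4\ell}E_\lambda(K)\,d\lambda.
\end{equation}

Suppose first that $\partial K$ is smooth. Write $\nu_e=\sin\vartheta$, so that $|\nabla z|=\cos\vartheta$, and let $A'$ be the restriction of $A$ to the tangent space of $\Sigma_\lambda\doteqdot\partial K\cap\{z=\lambda\}$. The shape operator of $\Sigma_\lambda$ in $\{z=\lambda\}$ is $A'/\cos\vartheta$. If $\bar\nu$ is its outward normal, then the normals which contribute to $E_\lambda$ are $\cos t\,\bar\nu+\sin t\,e$ for $0\le t\le\vartheta$. So \eqref{eq:steiner} gives
\begin{align*}
|S^j|E_\lambda(K)&=\int_{\Sigma_\lambda}\sigma_{j-1}\Big(\frac{A'}{\cos\vartheta}\Big)\int_0^{\vartheta^+}\cos^{j-1}t\,dt\,d\cH^{d-2}\\
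&\ge\int_{\Sigma_\lambda}\nu_e^+\sigma_{j-1}(A')\,d\cH^{d-2}.
\end{align*}
Since $T_{j-1}(\nabla z,\nabla z)=\cos^2\!\vartheta\,\sigma_{j-1}(A')$, the coarea formula yields \eqref{eq:edge formula}.

In general, approximate $K$ by smooth convex bodies $K_i$. The left hand side of \eqref{eq:edge formula} is lower semicontinuous. For $\lambda<4\ell$ we have $K_i\cap\{z\ge\lambda\}\to K\cap\{z\ge\lambda\}$. Since $E_\lambda$ is the measure of a closed set, it follows that $\limsup_iE_\lambda(K_i)\le E_\lambda(K)$. These quantities are uniformly bounded, so \eqref{eq:edge formula} passes to the limit by Fatou's lemma.
\end{proof}

\section{Vanishing points are interior}\label{sec:interior}

\begin{proof}[Proof of Proposition \ref{prop:interior}]
Assume that the proposition holds in dimensions less than $d$, and suppose that some vanishing flow of type $(d,q)$ has $0\in\partial P_s$. By \eqref{eq:doubling}, this is then true for every $s$. We have already seen that $j\ge1$.

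\begin{claim}\label{claim:cone}
We may assume that $\overline U=\mathcal T$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim:cone}]
Proposition \ref{prop:cylinder}, applied with $\eta<\eps_1(1)$, shows that $\eps_1(s)$ is bounded away from zero for $s\le1$.

Given $c>0$, consider the class $\mathcal G$ of vanishing flows of type $(d,q)$ with $0\in\partial P_1$ which admit a function $r(s)$ with the following properties.
\begin{itemize}
\item[--] $r(1)=1$, and $r(a)\le r(b)\le\frac bar(a)$ for $a\le b$.
\item[--] For every $s>0$, the set $P_s\cap B_{r(s)}$ contains a ball of radius $cr(s)$ and has measure at least $csr(s)^q$.
\end{itemize}
This class is invariant under rescaling by $(r(s),s)$, and it is sequentially compact by Proposition \ref{prop:compactness}. If $c$ is small, then it is nonempty, since it contains a limit of the rescalings of the given flow by $(\rho(s),s)$ as $s\to0$.

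The volume $|\mathcal T\cap B_1|$ is lower semicontinuous on $\mathcal G$, so it attains its minimum. Consider a minimizing flow. The lower bound for the measure forces $r(s)\to\infty$ as $s\to\infty$. Along a sequence $s\to\infty$, its rescalings by $(r(s),s)$ therefore converge to a flow in $\mathcal G$ which lies in $\rec\overline U$. The tangent cone $\mathcal T'$ of this limit satisfies
\[
\mathcal T'\subset\rec\overline U\subset\overline U\subset\mathcal T.
\]
By minimality, these sets coincide.
\end{proof}

Write $\mathcal T=L\times\mathcal T_0$, where $L$ is a subspace and $\mathcal T_0\subset L^\perp$ contains no lines. Note that $L\neq\R^d$. A positive concave function on a ray is nondecreasing, so $w$ is nondecreasing in the directions of $\mathcal T$ and constant in the directions of $L$.

\begin{claim}\label{claim:rays}
The sets $P_s$ contain no ray with direction in $L$.
\end{claim}
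\begin{proof}[Proof of Claim \ref{claim:rays}]
By \eqref{eq:doubling}, the sets $P_s$ have a common recession cone. Suppose that it contains a unit vector $v\in L$. As $t\to\infty$, the sets $P_s-tv$ increase to sets of the form $P_s'\times\R v$. Since $\mu$ is invariant under these translations, \eqref{eq:weak} passes to the limit. So does the bound $\mu(P_s\cap B)\le Csr^q$, which holds for every ball $B$ of radius $r$. It follows that $q\ge1$ and that $\{P_s'\}$ is a vanishing flow of type $(d-1,q-1)$. But $P_s'\times\R v\subset\mathcal T$, so $0\in\partial P'_s$, contrary to the inductive hypothesis.
\end{proof}

Choose a unit vector $e_0$ which lies in the interiors, relative to $L^\perp$, of both $\mathcal T_0$ and its dual cone. (These interiors intersect, since a vector $y\neq0$ separating them would satisfy $|y|^2\le0$.) By Claim \ref{claim:rays}, $\langle v,e_0\rangle>0$ for every nonzero $v\in\rec P_2$. Hence there are $R<\infty$, $h\in(0,1)$ and a compact neighbourhood $\mathcal N\subset\inte\mathcal T$ of $e_0$ in the unit sphere such that, for all $e\in\mathcal N$,
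\[
P_2\cap\{z\le1\}\subset B_R\qquad\text{and}\qquad P_1\cap\{z=h\}\ne\emptyset.
\]
Here and below we use the notation of Section \ref{sec:edge}. Constants may now depend on the flow, but not on $e\in\mathcal N$. Define
\[
D(\lambda,s)\doteqdot\mu(\{x\in P_s:z<\lambda,\ x^*\notin P_s\}).
\]
By convexity, $D$ is nondecreasing in $\lambda$.

Let $u(x)\doteqdot\inf\{s:x\in P_s\}$. This function is convex, it is finite and continuous on $U$, and $P_s=\{u\le s\}$. By a monotone class argument, \eqref{eq:weak} implies that
\begin{equation}\label{eq:G}
\int_{\{a<u\le b\}}G(x,u(x))\,d\mu=\int_a^b\!\!\int G(x,s)\,\Phi_q(P_s,dx)\,ds
\end{equation}
for every nonnegative Borel function $G$.

\begin{claim}\label{claim:dissipation}
For $\lambda\le1$ and $0<a<b\le2$,
\[
D(\lambda,a)+\int_a^bE_\lambda(P_s)\,ds\le D(\lambda,b).
\]
\end{claim}
\begin{proof}[Proof of Claim \ref{claim:dissipation}]
Set $Z\doteqdot\{x:z<\lambda,\ u(x)<u(x^*)\}$. Then
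\[
D(\lambda,b)-D(\lambda,a)=\mu(Z\cap\{a<u(x)\le b\})-\mu(Z\cap U\cap\{a<u(x^*)\le b\}).
\]
Since $w$ is nondecreasing in the direction $e$, reflecting the last set does not decrease its measure. Apply \eqref{eq:G} to both terms, and note that $U\cap\{u<s\}\subset\inte P_s$. We find that $D(\lambda,b)-D(\lambda,a)$ is at least
\[
\int_a^b\Big[\Phi_q(P_s,\{z<\lambda,\ x^*\notin P_s\})-\Phi_q(P_s,\{z>\lambda,\ x^*\in\inte P_s\})\Big]\,ds.
\]
By \eqref{eq:weak}, $\Phi_q(P_s,\{z=\lambda\})=0$ for almost every $s$, so Lemma \ref{lem:reflection} applies.
\end{proof}

\begin{claim}\label{claim:reverse}
If $0<\ell\le h/8$ and $z\ge-\ell$ on $P_2$ then, for almost every $s\in[1,2]$,
\[
D(\ell,s)\le C\int_{-\ell}^{4\ell}E_\lambda(P_s)\,d\lambda.
\]
\end{claim}
\begin{proof}[Proof of Claim \ref{claim:reverse}]
By \eqref{eq:doubling}, $\langle x,Du\rangle\ge u$ wherever $u$ is differentiable. So $|Du|\ge1/R$ on $\{1\le u\le2,\ z\le1\}$. There is also an upper bound at the points of this set where $\nu=Du/|Du|$ satisfies $\nu_e\ge0$. To see this, fix $t$ so large that the balls $B_{2R}(te)$, $e\in\mathcal N$, lie in a compact subset of $U=\inte\mathcal T$. By convexity,
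\[
R|Du(x)|\le\langle Du(x),te+2R\nu-x\rangle\le u(te+2R\nu)\le C.
\]
By \eqref{eq:G} and the coarea formula, for almost every $s$,
\[
\Phi_q(P_s,\cdot)=\frac w{|Du|}\,\cH^{d-1}|_{\partial P_s\cap U}.
\]
On $\{z<1\}$, this density is bounded from above, and it is at least $cw$ where $\nu_e\ge0$.

Now take $\lambda=\ell$, and suppose that $x\in P_s$, $z(x)<\ell$ and $x^*\notin P_s$. Since $z(x^*)\le3\ell$, the chord of $P_s$ through $x$ in the direction $e$ lies in $\{-\ell\le z\le3\ell\}$. Along this chord, $w$ is largest at the upper endpoint. Integrating over all such chords, we obtain
\[
D(\ell,s)\le4\ell\int_{\partial P_s\cap\{z\le3\ell\}}w\,\nu_e^+\,d\cH^{d-1}\le C\ell\int_{\{z\le3\ell\}}\nu_e^+\,d\Lambda_q(P_s,\cdot).
\]
The claim follows upon applying Lemma \ref{lem:edge} to $P_s\cap\{z\le1\}$, since $E_\lambda(P_s)=0$ for $\lambda<-\ell$.
\end{proof}

By Claim \ref{claim:dissipation}, $D$ is nondecreasing in $s$. Under the hypotheses of Claim \ref{claim:reverse}, the two claims therefore give
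\[
(b-a)D(\ell,a)\le\int_a^bD(\ell,s)\,ds\le C\int_{-\ell}^{4\ell}D(\lambda,b)\,d\lambda\le C\ell D(4\ell,b)
\]
for $1\le a<b\le2$. Since $\langle x,e_0\rangle\ge0$ on $P_2$, we have $z\ge-\ell$ on $P_2$ whenever $|e-e_0|\le\ell/R$. Divide $[1,2]$ into $N$ equal intervals and apply the last inequality with $\ell,4\ell,\dots,4^{N-1}\ell$. We conclude that, for every $N$ and all sufficiently small $\ell$,
\begin{equation}\label{eq:infinite order}
D(\ell,s)\le C_N\ell^N\qquad\text{whenever }s\le1\text{ and }|e-e_0|\le\ell/R.
\end{equation}

Finally, take $s=\ell^{2n+5}$ and $N>(2n+5)(n+2)$. By \eqref{eq:doubling} and \eqref{eq:homothety}, $\mu(P_s\cap B_s)\ge cs^{n+2}$. If $\ell$ is small, then \eqref{eq:infinite order} shows that some point of $P_s\cap B_s$ is reflected across $\{z=\ell\}$ into $P_s$. So $P_s$ contains a point within distance $s$ of $2\ell e$, for every unit vector $e$ with $|e-e_0|\le\ell/R$. The convex hull of the origin and these points $2\ell e$ contains a ball of radius $2c\ell^2$. Since $s\ll\ell^2$, it follows that $P_s\cap B_1$ contains a ball of radius $c\ell^2$. By \eqref{eq:homothety} and \eqref{eq:upper},
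\[
c\ell^{2n+4}\le\mu(P_s\cap B_1)\le Cs=C\ell^{2n+5}.
\]
This is false for small $\ell$, and the proof is complete.
\end{proof}

The results of Section \ref{sec:cylinder} now hold in every dimension.

\section{The swept region}\label{sec:regions}

Let $\{K_t\}_{t<T}$ be a convex ancient $\sigma_k$-flow. Its arrival time $\tau(x)\doteqdot\sup\{t:x\in K_t\}$ is concave on $U$. It is also finite, since otherwise concavity would make it infinite on all of $U$, contrary to (iii).

Given any point of $U$, translate space and time so that this point is the origin and $\tau(0)=0$. By concavity, $\tau(x)\le M_0|x|$ for some $M_0$. Conditions (ii) and (iii) then show that $\bigcap_{t<0}K_t\cap B_r$ has volume at most $CM_0r^{n-k+1}$. So $P_s\doteqdot K_{-s}$ is a weighted flow of type $(n+1,n-k)$, with constant weight $|S^k|^{-1}$. If instead $T=0$ and the origin is placed in $\bigcap_tK_t$, then we obtain a vanishing flow. In either case, $q=n-k$ and $j=k$.

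\begin{proof}[Proof of Theorem \ref{thm:paraboloid} and of necessity in Theorem \ref{thm:regions}]
Suppose first that $\limsup_{s\to\infty}\rho(s)/s>0$. Then there are $s_i\to\infty$ and $r_i=cs_i$ such that $P_{s_i}\cap B_{r_i}$ contains a $(q+1)$-disc $\Delta_i$ of radius $r_i/2$. We may assume that the subspaces $V_i$ parallel to $\Delta_i$ converge to a subspace $V$. Let $A\subset U$ be compact and convex. For large $i$ we have $\frac12(A+\Delta_i)\subset P_{s_i}\cap B_{r_i}$, so \eqref{eq:upper} gives
\[
r_i^{q+1}\cH^k(\pi_{V_i^\perp}A)\le C|P_{s_i}\cap B_{r_i}|\le Cr_i^{q+1},
\]
where $C$ does not depend on $A$. The open convex set $\pi_{V^\perp}U$ thus has finite volume, and is therefore bounded. On the other hand, $P_s\to\overline U$ as $s\to\infty$, and $\int_1^\infty\Phi_q(P_s,B_r)\,ds<\infty$ for every $r$. So $\Phi_q(\overline U,\cdot)=0$. By Lemma \ref{lem:scale}, $\overline U$ contains a $(q+1)$-dimensional subspace, which must be $V$. Hence $U=\Omega\times V$, where $\Omega$ is bounded and has dimension $k$.

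Suppose next that $\rho(s)/s\to0$. Let $\eps_0$ be the constant of Proposition \ref{prop:cylinder} for $\eta=1$. If $\eps_1(s)\le\eps_0$ for arbitrarily large $s$, then that proposition shows that $U$ is a cylinder of the required form, and that \eqref{eq:spread} holds.

In the remaining case, $\eps_1(s)>\eps_0$ for all large $s$. There is a constant $c=c(n)>0$ such that
\begin{equation}\label{eq:thick}
\eps_1(s)\ge\eps_0\ \text{ and }\ M\rho(s)\le cs\qquad\Longrightarrow\qquad B_{c\rho(s)}\subset P_s.
\end{equation}
Indeed, a rescaled sequence of counterexamples would subconverge to a vanishing flow of dimension $n+1$ with $0\in\partial P_1$, contrary to Proposition \ref{prop:interior}. Moreover, \eqref{eq:lower} gives $\rho(s)^{k+1}\ge c(n)s$. Hence $B_{\eta s^{1/(k+1)}}\subset P_s$ for large $s$, and the flow is entire. Since the other two cases do not occur for entire flows, this also proves the first assertion of Theorem \ref{thm:paraboloid}.

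If the flow is entire and vanishing, then Proposition \ref{prop:cylinder} shows that $\eps_1(s)>\eps_0$ for every $s>0$. So \eqref{eq:thick} applies at all times, which proves the second assertion.
\end{proof}

Theorem \ref{thm:smooth} is a consequence of Theorem \ref{thm:regions} and the following barrier argument.

\begin{proposition}\label{prop:flat}
If a smooth convex ancient $\sigma_k$-flow with $\sigma_k>0$ sweeps out $\Omega\times V$, where $\Omega$ is a bounded domain of dimension $m\ge1$, then $m=k$.
\end{proposition}
\begin{proof}
Suppose that $p\doteqdot k+1-m\ge2$. By the preceding proof, \eqref{eq:spread} holds. Write points as $(\xi,y)\in V^\perp\times V$ and set $\ell(s)\doteqdot s^{2/(3p)}$. The section of $P_s$ over $y=0$ converges to $\overline\Omega$ as $s\to\infty$. Since $\ell(s)=o(s^{1/p})$, convexity and \eqref{eq:spread} show that the same is true, uniformly, of the sections over $|y|\le3\ell(s)$.

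Let $\xi_0$ and $a$ be the centre and radius of a largest ball in $\overline\Omega$. Given $\delta\in(0,a/4)$, set $\zeta\doteqdot(|y|/\ell(s)-1)_+$ and consider the convex sets
\[
N_s\doteqdot\big\{(\xi,y):|y|\le2\ell(s),\ |\xi-\xi_0|\le a-\delta-\tfrac a2\zeta^3\big\}.
\]
We have $N_s\subset\inte P_s$ for $s$ large depending on $\delta$. Moreover, $N_s\cap\{|y|=2\ell\}\subset\inte P_s$ for $s\ge s_0$, where $s_0$ does not depend on $\delta$.

The rest of $\partial N_s$ is of class $C^2$. It has $m-1$ principal curvatures which are bounded by $C$, and the others are bounded by $C\zeta\ell^{-2}$. So it satisfies
\[
\sigma_k\le C(\zeta\ell^{-2})^p\le C\zeta^2s^{-4/3}.
\]
As $s$ decreases, it moves inwards with normal speed at least $c\zeta^2/s$. At a first point of contact with $\partial P_s$, occurring at some $s\ge s_0$, the speed $F>0$ of the flow would therefore satisfy
\[
c\zeta^2s^{-1}\le F\le C\zeta^2s^{-4/3}.
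\]
This is impossible if $s_0$ is large. Hence $N_s\subset P_s$ for all $s\ge s_0$. Letting $\delta\to0$, we find a point of $\partial\Omega\times\{0\}$ which lies in $\partial P_s$ for all $s\ge s_0$. The speed vanishes there, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pinched}]
Suppose that the flow is not entire. By Theorem \ref{thm:regions} and Proposition \ref{prop:flat}, $U=\Omega\times\R^{q+1}$ with $\Omega$ bounded. So the area of $\partial P_s\cap B_r$ is at most $Cr^{q+1}$ for $r\ge1$. The integral of $\sigma_{k+1}$ over this set is a multiple of $\Phi_{q-1}(P_s,B_r)$, and so is at most $Cr^{q-1}$. The pinching condition gives $\sigma_k\le C\sigma_{k+1}^{k/(k+1)}$. By H\"older's inequality,
\[
\Phi_q(P_s,B_r)\le Cr^{q-\frac{k-1}{k+1}}\qquad\text{for all }s>0\text{ and }r\ge1.
\]
Since $P_s\to\overline U$, we have $\rho(s)\to\infty$. As $k\ge2$, the second part of Lemma \ref{lem:scale} then forces $\rho(s)=\infty$ for large $s$. For such $s$, the cone $\rec P_s=\lim_{r\to\infty}r^{-1}P_s$ has dimension at least $q+1$ and vanishing $\Phi_q$. It therefore contains a subspace of dimension $n-k+1$. But then $\sigma_k\equiv0$ on $\partial P_s$, a contradiction.
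\end{proof}

\section{Ancient flows in a prescribed cylinder}\label{sec:existence}

\begin{proof}[Proof of existence in Theorem \ref{thm:regions}]
The shrinking sphere is entire. So let $1\le m\le k$, and let $\Omega\subset\R^m$ be a bounded convex domain, which we may assume contains the origin. Set $q\doteqdot n-k$, $l\doteqdot n+1-m$ and $p\doteqdot l-q\ge1$. Constants may depend on $n$ and $\Omega$.

For each $i$, choose a smooth, $O(l)$-invariant convex body with positive principal curvatures which lies between $(1-\frac1i)(\Omega\times B_i)$ and $\Omega\times B_i$. Under \eqref{eq:flow}, it remains smooth, invariant and positively curved until it contracts to a point (see \cite{GHL} and \cite[Section 2]{LWZZ}). Let $P^i_s$, $0<s\le S_i$, denote the body at time $s$ before extinction. Its projection onto $\R^l$ is a ball, whose radius we denote by $L$. Let $A$ be the volume of its section over $0\in\R^l$. By symmetry and convexity, this is the largest section, and the sections over $B_{\theta L}$ have volume at least $(1-\theta)^mA$.

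The body contains an $l$-disc of radius $L$, so it loses volume at a rate of at least $cL^q$. Its volume is at most $CL^l$. The time taken for the radius to decrease from any $L'\le2L$ to $L$ is therefore at most $CL^p$. Summing over dyadic radii, we obtain
\begin{equation}\label{eq:L lower}
s\le CL^p.
\end{equation}
If $L$ is large then, by Lemma \ref{lem:thin}, the volume lost over $B_{L/2}$ during such an interval is at most $CL^{q-1+p}=CL^{l-1}$. Averaging over $B_{\theta L}$, we see that $A$ decreases by at most $C\theta+C\theta^{-l}L^{-1}$. Choose $\theta=L^{-1/(l+1)}$ and sum again. For $L$ larger than some constant $L_0$, this gives
\begin{equation}\label{eq:A lower}
A\ge(1-\tfrac1i)^m|\Omega|-CL^{-1/(l+1)}.
\end{equation}
After increasing $L_0$, it follows that $cL^l\le|P_s^i|\le CsL^q$ when $L\ge L_0$ and $i\ge2$. Hence $L\le L_0+Cs^{1/p}$. In particular, $S_i\to\infty$, and the bodies $P^i_s$ are bounded independently of $i$ for each $s$.

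Let $h^i$ be the support function of $P^i_s$. The Harnack inequality \cite{An94} states that, for each fixed normal, $(S_i-s)^{k/(k+1)}\partial_sh^i$ is nonincreasing in $s$. A subsequence of the $h^i$ therefore converges locally uniformly to the support function of an increasing family $\{P_s\}_{s>0}$ of compact convex sets, and the limit is concave in $s$. By \eqref{eq:L lower} and \eqref{eq:A lower}, $P_s$ has nonempty interior for large $s$, and hence, by concavity, for all $s>0$.

Set $K_t\doteqdot P_{-t}$. We have just verified (i). Condition (ii) follows from the weak continuity of curvature measures, and (iii) holds because $|P_s|\le Cs$ for $s\le1$. The swept region is contained in $\Omega\times\R^l$. By \eqref{eq:L lower}, it is invariant under translation along $\R^l$. By \eqref{eq:A lower}, its cross section has volume $|\Omega|$. It is therefore equal to $\Omega\times\R^l$.
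\end{proof}

\end{document}
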